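# Short proofs for Planar 𝓕-Deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fomin, Lokshtanov, Misra and Saurabh proved that Planar 𝓕-Deletion has a constant-factor approximation, a polynomial kernel, polynomial-size obstructions and, for connected 𝓕, a $2^{O(k)}n$-time algorithm. We give short proofs of all four results. The approximation theorem follows in under a page from a set-cover linear program. The other three results, and a fast deterministic approximation, follow from one elementary pumping lemma. We use no well-quasi-ordering, so the exponent of the kernel size is explicit.

## 1. Introduction

Graphs are finite and simple. Fix a finite set 𝓕 of nonempty graphs, at least one of them planar. A graph is *𝓕-free* if it has no minor in 𝓕. A *solution* of $G$ is a vertex set $S$ such that $G-S$ is 𝓕-free, and $\tau(G)$ is the minimum size of a solution. We call 𝓕 *connected* if all its members are connected.

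Let $h$ be the largest number of vertices of a member of 𝓕. Let $t\ge1$ be an integer such that all 𝓕-free graphs have treewidth less than $t$. The input graph has $n$ vertices and $m$ edges. Constants depend only on 𝓕 and $t$.

**Theorem.** Put $d=6t+4$ if 𝓕 is connected, and $d=6t+4+2^{h^2}$ otherwise.

- **(A)** A solution of size $O(\tau(G))$ can be found deterministically in time $O((\tau(G)+1)(n+m))$.
- **(B)** Given $G$ and $k$, one can find in deterministic polynomial time a minor $G'$ of $G$ with $O((k+1)^d)$ vertices such that $\tau(G')\le k$ if and only if $\tau(G)\le k$.
- **(C)** Every minor-minimal graph with $\tau>k$ has $O((k+1)^d)$ vertices.
- **(D)** If 𝓕 is connected, $\tau(G)\le k$ can be decided deterministically in time $2^{O(k)}n$.

This contains Theorems 1–5 of Fomin, Lokshtanov, Misra and Saurabh [6].

### Previous proofs

*Approximation.* The randomized algorithm of [6] uses lossless protrusion replacement, which is derived from the theory of strongly monotone CMSO problems. Gupta, Lee, Li, Manurangsi and Włodarczyk [9] gave a simpler, deterministic algorithm based on Lee's bicriteria approximation for subset vertex separators [12]. Its ratio is $O(\log t)$, which we do not match. Włodarczyk [15] handled the weighted problem by sampling from a family of protrusions, of which every solution hits a $2^{-O(t)}$ fraction. His analysis uses important separators.

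*Kernel and obstructions.* The only general proof I know is that of [6]. It uses the Graph Minor Theorem and leaves an explicit size bound as an open problem. Giannopoulou, Jansen, Lokshtanov and Saurabh [8] note that the exponent was not even known to be computable. Sharma and Włodarczyk [14] obtain computable bounds for lossy compression, and for kernels on sparse graph classes.

*Exact algorithms.* For connected 𝓕, [6] gives randomized time $2^{O(k)}n$ and deterministic time $2^{O(k)}n\log^2n$. A deterministic linear-time protrusion replacer appeared in [7]. Kim et al. [10] obtain time $2^{O(k)}n^2$ without the connectivity assumption.

### What is new

1. Section 3 proves the approximation theorem in the randomized form stated in [6], independently of the later sections. We cover the edges fractionally by protrusions. Every solution then hits a $1/(27t^3)$ fraction of an optimal cover, because otherwise there would be a cheaper cover. This needs no protrusion replacement, separator approximation or important separators.
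2. Lemma 4 says that a rooted graph of bounded treewidth has only boundedly many essential edges. It replaces finite integer index, the CMSO theory of lossless replacement, and the well-quasi-ordering arguments of [6].
3. The exponent $d$ is explicit. For Treewidth-$\eta$ Deletion we get $O(k^{6\eta+10})$ vertices. The exponent must grow linearly in $\eta$ unless NP ⊆ coNP/poly [8].

Several ideas are borrowed. Lemma 1 is the standard lowest-common-ancestor argument. Sampling protrusions comes from [15]. Pumping between linked separations goes back to Lagergren and Arnborg [11], and linear-time graph reduction to Arnborg et al. [1]. Charging in proportion to degree is familiar from Feedback Vertex Set [3]. From [6] we keep the degree property in Lemma 6 and the ideas behind Steps 1 and 2 and rule (b) of Section 6. Everything we need from these ideas is proved here.

### Tools

Besides Menger's theorem, linear programming and textbook properties of tree decompositions, we use three published results.

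- The number $t$ exists [13].
- For fixed $w$, one can in linear time find a tree decomposition of width at most $w$, or decide that none exists [4].
- For fixed $w$ and any fixed finite set of graphs, a minimum vertex set hitting all their minor models in a graph of treewidth at most $w$ can be found in linear time [2, 5].

In particular, 𝓕-freeness can be tested in linear time.

## 2. Splitting a graph of small treewidth

**Lemma 1.** Let $H$ have treewidth less than $t$ and nonnegative vertex weights of total $\omega$. In polynomial time one can partition $V(H)$ into a set $Y$ with $|Y|\le2t\omega$ and at most $4\omega+1$ *parts*. Each part has weight less than 1 and at most $2t$ neighbours, all in $Y$.

*Proof.* Take a rooted binary tree decomposition with bags of size at most $t$. Put the weight of each vertex on one node whose bag contains it. While possible, mark a lowest node whose remaining subtree has weight at least 1, and discard that subtree. This marks at most $\omega$ nodes, and each component of the original tree minus the marked nodes has weight less than 1.

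Close the marked set under lowest common ancestors, which at most doubles it. The unmarked nodes now form at most $4\omega+1$ components. Each is adjacent to at most one marked node above it and at most one below it. Let $Y$ be the union of the marked bags. For each component, take as a part the vertices of its bags that lie outside $Y$. ∎

## 3. Approximation from a fractional cover

For $B\subseteq V(G)$ with $|B|\le2t$, let $\mathrm{cl}(B)$ consist of $B$ and the vertices of all components of $G-B$ of treewidth less than $t$. Say that $B$ *covers* an edge if both ends lie in $\mathrm{cl}(B)$.

A *fractional cover* assigns values $y_B\ge0$ so that the sets covering any given edge have total value at least 1. One exists, since each edge covers itself. A cover of minimum total value $|y|$ is found by a linear program with $O(n^{2t})$ variables.

**Lemma 2.** Suppose $\mathrm{tw}(G)\ge t>\mathrm{tw}(G-S)$, and let $y$ be a minimum fractional cover. Call $B$ *hit* if $\mathrm{cl}(B)$ meets $S$, and let $\mu$ be the total value of the hit sets. Then $|y|\le27t^3\mu$.

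*Proof.* An edge with an end in $S$ is covered only by hit sets. Such an edge exists, so $\mu\ge1$. Apply Lemma 1 to $H=G-S$ with the weights
$$w(v)=2\sum_{B\text{ hit},\ v\in B}y_B,$$
whose total is $\omega\le4t\mu$. Define $y'$ as the sum of three assignments:

- value $2y_B$ on each hit set $B$;
- value 1 on $N_H(P)$ for each part $P$;
- value 1 on each of the at most $t|Y|$ edges of $H[Y]$.

We claim that $y'$ is a fractional cover. Edges with an end in $S$ or both ends in $Y$ are covered. Any other edge $e$ has an end in a component $C$ of $H-Y$, and $C$ lies in a part $P$. If $C$ has no neighbour in $S$, then $C$ is a component of $G-N_H(P)$, so $N_H(P)$ covers $e$.

Otherwise let $f$ be an edge from $C$ to $S$. The sets covering $f$ are hit and have $y$-value at least 1. Those among them that meet $C$ have $y$-value at most $w(C)/2<1/2$. For each remaining set $B$, the connected set $C$ lies in one component of $G-B$. That component contains an end of $f$, so it lies in $\mathrm{cl}(B)$, and hence $B$ covers $e$. These sets have $y'$-value at least 1, which proves the claim.

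By minimality, $|y|\le|y'|\le2\mu+(4\omega+1)+2t^2\omega\le27t^3\mu$. ∎

**The algorithm.** Start with $X=\emptyset$. While the current graph has treewidth at least $t$, compute a minimum fractional cover $y$, choose $B$ with probability $y_B/|y|$, add $B$ to $X$, and delete $\mathrm{cl}(B)$. Finally, output $X$ together with a minimum solution of $G-X$.

Each round deletes a vertex, so there are at most $n$ rounds. The graph $G-X$ is the disjoint union of the deleted components and the final graph. It therefore has treewidth less than $t$, and the last step takes linear time.

Fix a minimum solution $S$ of $G$. By Lemma 2, applied to the current graph and the surviving vertices of $S$, each round deletes a vertex of $S$ with probability at least $1/(27t^3)$. So the expected number of rounds is at most $27t^3\tau(G)$, and the expected size of the output is at most $(54t^4+1)\tau(G)$. This proves the approximation theorem of [6].

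## 4. Few edges are essential

We first record a consequence of Lemma 1. If $\mathrm{tw}(H)<t$, call $Q\subseteq V(H)$ a *piece* of $H$ when $|N_H(Q)|\le2t$. Thus $V(H)$ is a piece, and so is every component of a piece. Put $\gamma=9t^2$.

**Lemma 3 (shrinking).** Given a piece $Q$ and a set $Z$, one can find in polynomial time a piece $Q'\subseteq Q\setminus Z$ with $|Q'|\ge\lfloor |Q|/(\gamma(|Z|+1))\rfloor$.

*Proof.* Apply Lemma 1 with weight 1 on $Z\cup N_H(Q)$ and 0 elsewhere, so that $\omega\le2t(|Z|+1)$. Each part $P$ avoids $Z\cup N_H(Q)$. Hence $P\cap Q$ is a union of components of $H[P]$, and so is a piece. Let $Q'$ be the largest of these pieces. Then
$$|Q|\le2t\omega+(4\omega+1)|Q'|<\gamma(|Z|+1)(|Q'|+1).\qquad∎$$

### Rooted graphs

A *rooted graph* has distinct *roots* labelled $1,\dots,r$. If $A$ and $R$ have the same number of roots, $A\oplus R$ is obtained from their disjoint union by identifying equally labelled roots. A *rooted minor* is obtained by deleting edges, deleting non-roots, and contracting edges with at most one root end. Contraction preserves root labels.

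For $D\subseteq V(A)$, define the *profile*
$$\pi(A,D)=\{R:\ (A\oplus R)-D\text{ is 𝓕-free}\}.$$

Call a rooted graph *small* if it has at most $h$ non-roots. Then $R\in\pi(A,D)$ if and only if all small rooted minors of $R$ belong to $\pi(A,D)$. For the nontrivial direction, take a model of a member of 𝓕 in $(A\oplus R)-D$. Delete the non-roots of $R$ that it does not use. Then repeatedly contract edges of $R$ that lie inside a branch set and have a non-root end. Each remaining non-root of $R$ is a whole branch set, so at most $h$ remain.

The *type* of $A$ is the set of pairs $(|D|,\pi(A,D))$ with $|D|\le3t$. Profiles are determined by their small members, so there are finitely many types for each number of roots. The type is computed in polynomial time by trying all $D$ and all small $R$.

Write $A\preceq A'$ if for every $D'\subseteq V(A')$ with $|D'|\le3t$ there is $D\subseteq V(A)$ such that
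$$|D|\le|D'|\quad\text{and}\quad\pi(A,D)\supseteq\pi(A',D').$$
This relation is reflexive and transitive, and it depends only on the two types. It has two further properties.

**(P1)** If $A$ is a rooted minor of $A'$, then $A\preceq A'$. Indeed, take for $D$ the vertices whose branch sets meet $D'$.

**(P2)** If $A\preceq A'$, then $A\oplus W\preceq A'\oplus W$, where both sums keep the same subset of the labels as roots. Indeed, split $D'$ into $D_1=D'\cap V(A')$ and the rest $D_2$, and replace $D_1$ using $A\preceq A'$. For a given $R$, apply the inclusion of profiles to $(W\oplus R)-D_2$, rooted at all the roots of $W$.

An edge $e$ of $A$ is *removable* if $A\preceq A-e$, or if $e$ has no root end and $A\preceq A/e$. Otherwise $e$ is *essential*.

**Lemma 4 (pumping).** There is a constant $L$ with the following property. If $A$ has at most $3t$ roots, and $A$ minus its roots has treewidth less than $t$, then $A$ has at most $L$ essential edges.

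*Proof.* Choose an integer $\nu$ larger than the number of types with at most $4t$ roots.

A *separation* is a pair $(U,W)$ of edge-disjoint subgraphs with union $A$, both containing all roots. Its *order* is the size of its *separator* $V(U)\cap V(W)$. A *chain* is a sequence of separations $(U_i,W_i)$ with $U_i\subseteq U_{i+1}$ and $W_i\supseteq W_{i+1}$, in which each $U_{i+1}$ contains an essential edge of $A$ that is not in $U_i$.

*Claim. For $0\le s\le4t$, there is no chain of $\nu^{s+1}$ separations of order at most $s$.*

We use induction on $s$. Cut such a chain into $\nu^s$ runs of $\nu$ consecutive members. Number the members of one run $1,\dots,\nu$, and write $\partial_i$ for their separators. By Menger's theorem, the graph $W_1\cap U_\nu$ has either

- $s$ disjoint paths from $\partial_1$ to $\partial_\nu$, or
- a separation $(M',M'')$ of order less than $s$ with $\partial_1\subseteq V(M')$ and $\partial_\nu\subseteq V(M'')$.

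In the second case, $(U_1\cup M',M''\cup W_\nu)$ is a separation of $A$ of order less than $s$, lying between the first and last members of the run. If this happened in every run, we would get a chain of $\nu^s$ separations of order at most $s-1$. That is impossible for $s=0$, and by induction for $s>0$. So some run has the $s$ paths.

In this run, each path meets each $\partial_i$. Since $|\partial_i|\le s$, the set $\partial_i$ consists of exactly one vertex from each path. Consequently each path meets the separators in order, and each root of $A$ is a one-vertex path. Root $U_i$ and $W_i$ at $\partial_i$, labelling each vertex by its path. By the choice of $\nu$, some $U_i$ and $U_j$ with $i<j$ have the same type. By (P2),
$$A=U_j\oplus W_j\preceq U_i\oplus W_j.$$

The graph $U_i\oplus W_j$ is obtained from $A$ by contracting the path segments from $\partial_i$ to $\partial_j$ and deleting the rest of $W_i\cap U_j$. Let $e$ be an essential edge in $U_j$ but not in $U_i$. If $e$ lies on no segment, (P1) gives $U_i\oplus W_j\preceq A-e$. If it lies on a segment, it has no root end, and (P1) gives $U_i\oplus W_j\preceq A/e$. In both cases $e$ is removable. This contradiction proves the claim.

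Now suppose that $A$ has $b\ge1$ essential edges. Take a tree decomposition of $A$ whose bags have size at most $4t$ and contain all roots. By duplicating bags, make the tree rooted and binary, with each edge of $A$ assigned to its own leaf whose bag contains it. Each node defines a separation $(U,W)$ whose separator is its bag, where $U$ consists of the vertices and the assigned edges of its subtree.

Walk from the top of the tree to a leaf, always entering a child whose subtree has the most essential edges. Their number falls from $b$ to 1 and at most halves in each step, so it takes more than $\log_2b$ values. One node for each value gives a chain. By the claim, $b<2^{\nu^{4t+1}}=:L$. ∎

### Lifting solutions

For disjoint $Q,B\subseteq V(G)$, let $G\langle Q,B\rangle$ be $G[Q\cup B]$ without the edges inside $B$, rooted at $B$ in a fixed order.

An *operation at $u\in Q$* deletes an edge incident with $u$, or contracts an edge $uv$ with $v\in Q$ and names the new vertex $v$. The resulting graph $G'$ contains $G-u$. Hence if $S$ is a solution of $G'$, then $S\cup\{u\}$ is a solution of $G$. The next lemma saves the extra vertex.

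**Lemma 5.** Let $G'$ arise from an operation at $u\in Q$, and let $S$ be a solution of $G'$. Let $N_G(Q)\setminus S\subseteq B\subseteq N_G(Q)$ with $|B|\le3t$. Put $A=G\langle Q,B\rangle$ and $A'=G'\langle Q\cap V(G'),B\rangle$. Suppose that $A\preceq A'$ and that one of the following holds:

1. 𝓕 is connected and $G[Q]$ is 𝓕-free;
2. every minor of $G[Q]$ with at most $h$ vertices is a minor of $G[Q]-S-u$.

Then changing $S$ inside $Q\cup B$ gives a solution of $G$ of size at most $|S|$.

*Proof.* Let $R=G-Q-(S\setminus B)$, rooted at $B$, and let $D'=S\cap(Q\cup B)$. Then $(A'\oplus R)-D'=G'-S$, so $R\in\pi(A',D')$.

The disjoint union of $G[Q]-S-u$ and $R-B$ is a subgraph of $G'-S$, so it is 𝓕-free. Under either hypothesis, the disjoint union of $G[Q]$ and $R-B$ is then 𝓕-free too. So is its minor $(A'\oplus R)-B$. Replacing $D'$ by $B$ if $B$ is smaller, we may thus assume $|D'|\le3t$.

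Now $A\preceq A'$ gives a set $D$ with $|D|\le|D'|$ and $R\in\pi(A,D)$. The required solution is $(S\setminus(Q\cup B))\cup D$. ∎

The set $D$ depends only on $A$, $A'$ and $D'$. If $Q$ has bounded size, it is found in constant time.

## 5. The fast algorithms: (D) and (A)

Until the last paragraph of this section, 𝓕 is connected. We also assume $K_1\notin$ 𝓕, since otherwise $\tau(G)=n$. Isolated vertices are then irrelevant. Write $\deg(S)=\sum_{v\in S}\deg(v)$.

**Lemma 6.** There are a constant $\alpha>0$ and a linear-time algorithm that turns any graph $G$ that is not 𝓕-free into a minor $G^*$ with two properties.

- Every solution of $G^*$ can be turned in linear time into a solution of $G$ that is no larger. In particular, $\tau(G^*)=\tau(G)$.
- Every solution $S$ of $G^*$ satisfies $\deg(S)\ge\alpha\deg(V(G^*))$, with degrees taken in $G^*$.

*Proof.* Delete the isolated vertices, and put $\ell=2L\cdot4^t+1$. A *block* is a set $Q$ with $2L<|Q|<2\gamma\ell$ and $|N(Q)|\le2t$, such that $G[Q]$ is 𝓕-free and all its components have the same neighbourhood in $G$. Greedily choose blocks $Q_1,\dots,Q_p$, each avoiding the closed neighbourhoods of the earlier ones, until no further choice is possible.

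Let $S$ be any solution. Put $H=G-S$ and $Z=N(S)\cup\bigcup_iN[Q_i]$. Suppose that some piece of $H$ avoids $Z$ and has at least $\ell$ vertices. By repeatedly using Lemma 3 to remove one of its vertices, we can bring its size into $[\ell,2\gamma\ell)$. It has at most $2t$ neighbours in $G$, so its components form at most $4^t$ groups according to their neighbourhoods. The largest group is a block avoiding $Z$, a contradiction.

Lemma 3 therefore gives $|V(H)|<\gamma\ell(|Z|+1)$. Since $\deg(S)\ge1$, there is a constant $c\ge1$ with
$$m\le\deg(S)+t|V(H)|\le c\,(p+\deg(S)).$$

If $p\le m/(2c)$, stop: the second property holds with $\alpha=1/(4c)$.

Otherwise, each $G\langle Q_i,N(Q_i)\rangle$ has more than $L$ edges, as $G$ has no isolated vertices. By Lemma 4 it has a removable edge, which we find in constant time. Perform the corresponding operation in every block. The blocks are disjoint and non-adjacent, so the operations do not interfere, and Lemma 5 lifts solutions through each of them. Now repeat the whole procedure. Each repetition removes a constant fraction of the edges, so it suffices to make the greedy choice in linear time.

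Vertices of blocks have bounded degree. So a bounded search from each vertex lists, in time $O(n)$, all connected 𝓕-free sets with fewer than $2\gamma\ell$ vertices and at most $2t$ neighbours. Radix sort them into groups with equal neighbourhoods. The sets with neighbourhood $B$ are distinct components of $G-B$.

Process the groups in turn, skipping sets that meet the closed neighbourhood of a chosen block. A set with more than $2L$ vertices becomes a block by itself. The other sets of the group are accumulated, and become a block whenever their total size exceeds $2L$. Each group leaves at most $2L$ usable vertices over, so no further block can be chosen. ∎

**Proof of (D).** Reject if $m>(k+t)n$. Accept if $G$ is 𝓕-free, and otherwise reject if $k=0$. Compute $G^*$ and sort its vertices $v_1,\dots,v_r$ by degree, so that $d_1\ge\dots\ge d_r$. Put $d_{r+1}=0$.

For a solution $S$ of $G^*$, let $s_j=|S\cap\{v_1,\dots,v_j\}|$. Summation by parts gives
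$$\sum_j(d_j-d_{j+1})(s_j-\alpha j)=\deg(S)-\alpha\deg(V(G^*))\ge0.$$
The coefficients $d_j-d_{j+1}$ are nonnegative and not all zero, so $s_j\ge\alpha j$ for some $j$. Thus, for some $i\ge1$, the set $S$ contains $i$ of the first $\lfloor i/\alpha\rfloor$ vertices.

For each $1\le i\le k$ and each such $i$-element set $I$, recurse on $(G^*-I,k-i)$. With $\beta=2^{1/\alpha}$, the number of calls satisfies $T(k)\le1+\sum_{i=1}^k\beta^iT(k-i)$. By induction, $T(k)\le(3\beta)^k$. Each call takes time $O((k+1)n)$. ∎

**Proof of (A).** Give each vertex a charge, initially 0. While the graph is not 𝓕-free, perform the following round.

1. Apply Lemma 6. A contracted edge keeps the larger of its two charges.
2. Add $\deg(v)/\Delta$ to the charge of each vertex $v$, where $\Delta$ is the largest power of two not exceeding the maximum degree.
3. *Select* and delete every vertex of charge at least 1.

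Each round selects a vertex, and all charges stay below 3. Undoing the rounds gives a solution whose size is at most the number of selected vertices. That number is at most the total charge handed out.

Let $S$ be a minimum solution of the input graph. The current graph is always a minor of the input, and its vertices whose branch sets meet $S$ form a solution. These vertices therefore receive at least an $\alpha$ fraction of the charge in each round. For each $s\in S$, the charge of the vertex whose branch set contains $s$ never decreases while that vertex exists. So the total charge handed out is at most $3|S|/\alpha$. This bounds both the size of the output and the number of rounds.

For general 𝓕, take a connected planar graph $J$ with at least two vertices that contains a planar member of 𝓕 as a subgraph. Every 𝓕-free graph is $\{J\}$-free. So the algorithm for $\{J\}$ returns a set $X$ of size $O(\tau(G))$, and $G-X$ has bounded treewidth. Add to $X$ a minimum solution of $G-X$. ∎

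## 6. The kernel and the obstructions: (B) and (C)

Put $\kappa=k+1$.

**Proposition 7.** There are a constant $c$ and a polynomial-time algorithm that, given $G$ and $k$ with $n>c\kappa^d$, finds a proper minor $G'$ of $G$ such that $\tau(G')\le k$ implies $\tau(G)\le k$.

The converse implication holds for every minor. So repeated application proves (B), and (C) is immediate.

*Proof.* Use (A) to find a solution $X$ with $|X|\le\rho\,\tau(G)$, where $\rho$ is a constant. If $|X|>\rho\kappa$, then $\tau(G)>k+1$ and we may delete any vertex. So assume $|X|\le\rho\kappa$. All pieces below are pieces of $H=G-X$, and $N$ denotes neighbourhoods in $G$.

**Step 1: few neighbours survive a solution.** For each pair of distinct $x,y\in X$, test whether at most $\kappa+t$ vertices can meet all paths in $H$ from $N(x)$ to $N(y)$. If so, add such vertices to a set $Z_0$. Then $|Z_0|=O(\kappa^3)$. Apply Lemma 3 to $V(H)$ and $Z_0$ to get a piece $P$. We claim:

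> **(∗)** If a piece $Q$ lies in one component of $G[P]$, and $S$ is a solution of $G$ with $|S|\le\kappa$, then $|N(Q)\setminus S|\le3t$.

Indeed, let $x,y\in(N(Q)\cap X)\setminus S$ be distinct. The component contains a path from $N(x)$ to $N(y)$ avoiding $Z_0$, so the test failed for this pair. By Menger's theorem, more than $\kappa+t$ internally disjoint paths join $x$ to $y$, and more than $t$ of them survive in $G-S$.

Fix a tree decomposition of $G-S$ with bags of size at most $t$. The vertices $x$ and $y$ share a bag, since otherwise at most $t$ other vertices would separate them. By the Helly property of subtrees, one bag contains all of $(N(Q)\cap X)\setminus S$. As $|N_H(Q)|\le2t$, this proves (∗).

**Step 2: many components.** For each $B\subseteq N(P)$ with $|B|\le3t$, classify the components $C$ of $G[P]$ by the type of $G\langle C,B\rangle$. In each class mark $k+h(|N(P)|+1)+1$ components, or all of them if there are fewer. In total $O(\kappa^{3t+1})$ components are marked.

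Suppose that a component $C$ is unmarked. Output $G'=G-u$ for any $u\in C$. Let $S$ be a solution of $G'$ with $|S|\le k$. We show that $S$ is a solution of $G$.

If not, let $M$ be a minimal subgraph of $G-S$ that is not 𝓕-free. It consists of at most $h$ branch trees, with at most one connecting edge between any two. By minimality, the edges at any vertex lead to distinct connecting edges of its tree. So $M$ has maximum degree less than $h$, and it has at most $h$ components. A component of $G[P]$ that meets $M$ either contains a component of $M$ or has an edge of $M$ to $N(P)$. Hence $M$ meets at most $h(|N(P)|+1)$ components of $G[P]$.

Put $B=N(C)\setminus S$. By (∗) applied to $S\cup\{u\}$, we have $|B|\le3t$. Since $C$ is unmarked, some marked component $C'$ avoids both $S$ and $M$, and $G\langle C',B\rangle$ has the same type as $G\langle C,B\rangle$.

Let $R$ be $M-C$ together with the vertices of $B$, rooted at $B$. Then $G\langle C,B\rangle\oplus R$ contains $M$, so it is not 𝓕-free. By equality of types, neither is $G\langle C',B\rangle\oplus R$. But the latter is a subgraph of $G'-S$, a contradiction.

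**Step 3: one large component.** We may now assume that all components are marked. Let $Q$ be a largest one, and put $K=L(|X|+2t+1)^{3t}$. As long as one of the following rules provides a set $Z$, replace $Q$ by the piece that Lemma 3 gives for $Q$ and $Z$.

- **(a)** There are between 1 and $K$ edges from $Q$ to $X$, and $Z$ is the set of their ends in $Q$.
- **(b)** 𝓕 is not connected, $|Z|\le\kappa$, and some graph with at most $h$ vertices is a minor of $G[Q]$ but not of $G[Q]-Z$.

Rule (b) can be tested in polynomial time because $G[Q]$ has bounded treewidth. Since $Q$ only shrinks, rule (a) is used at most once. Rule (b) is used at most once for each graph with at most $h$ vertices, so at most $2^{h^2}$ times.

Starting from $V(H)$, we have lost a factor $O(\kappa^3)$ in Step 1 and a factor $O(\kappa^{3t+1})$ in choosing a component. Rule (a) costs a factor $O(\kappa^{3t})$, and each use of rule (b) costs $O(\kappa)$. The product is $O(\kappa^d)$. So if $c$ is large enough, the final piece has $|Q|>2L$.

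**Step 4: remove an edge.** Since rule (a) no longer applies, there are two cases.

*There are no edges from $Q$ to $X$.* Put $B=N(Q)$, so that $|B|\le2t$. The set $Q$ lies in a connected subgraph with at least two vertices, so none of its vertices is isolated in $G$. Hence $G\langle Q,B\rangle$ has more than $L$ edges, and by Lemma 4 one of them is removable. Let $G'$ result from the corresponding operation.

*There are more than $K$ edges from $Q$ to $X$.* There are at most $K/L$ sets $B\subseteq N(Q)$ with $|B|\le3t$, and by Lemma 4 each $G\langle Q,B\rangle$ has at most $L$ essential edges. So some edge $e$ from $Q$ to $X$ is essential in none of these graphs. Let $G'=G-e$. In each $G\langle Q,B\rangle$, the edge $e$ is either absent or removable with a root end. Therefore $G\langle Q,B\rangle\preceq G'\langle Q,B\rangle$ for all these sets $B$.

In both cases $G'$ arises from an operation at some $u\in Q$, and it is found in polynomial time by computing types. Let $S$ be a solution of $G'$ with $|S|\le k$. Take $B=N(Q)$ in the first case. In the second case take $B=N(Q)\setminus S$, which has size at most $3t$ by (∗) applied to $S\cup\{u\}$.

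If 𝓕 is connected, hypothesis 1 of Lemma 5 holds because $Q$ avoids the solution $X$. Otherwise hypothesis 2 holds because rule (b) no longer applies. Lemma 5 gives $\tau(G)\le k$. ∎
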